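\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cMg}{\mathcal M_g}
\newcommand{\bcMg}{\overline{\mathcal M_g}}
\newcommand{\cGMg}{{}_G\mathcal M_g}
\newcommand{\bGMg}{\overline{{}_GM_g}}

\title{Non-abelian level structures and centralizers:\\
a short proof of a theorem of Pikaart and de Jong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

To a finite group $G$, Deligne and Mumford \cite{DM} attach a finite
\'etale cover $\cGMg$ of the stack $\cMg[1/\#G]$ of smooth curves of
genus $g\geq2$. Its points are curves together with a surjection of the
fundamental group onto $G$, taken up to conjugation. It is compactified
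by normalizing the stack of stable curves in it, and this may create
singularities along the boundary.

Let $\Pi$ be the fundamental group of a closed oriented surface of genus
$g$, and let $G=\Pi/\Pi^{(k+1),n}$ be its largest quotient of nilpotency
class at most $k$ and exponent dividing $n$. For $n\geq3$ the
compactification is a scheme $\bGMg$. Pikaart and de Jong \cite{PJ}
studied its smoothness. We give a short proof of their theorem, in the
following form.

\medskip
\noindent{\bf Theorem \ref{smooth}.} {\sl Let $n\geq3$. For $k\leq3$,
the scheme $\bGMg$ is smooth over $\Z[1/n]$ in exactly the following
cases:
\begin{itemize}
\item $g=2$,
\item $k=2$ and $n$ is odd,
\item $k=3$ and $n\not\equiv2\pmod 4$.
\end{itemize}
For $k\geq4$ it is smooth over $\Z[1/n]$ whenever $n$ is odd.}
\medskip

This differs in two places from Theorem 3.1.1 in the arXiv version of
\cite{PJ}. There, for $k\geq4$, the integer $n$ is assumed prime to $6$.
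Also, $g=2$ is listed there only together with $k=1$. This is a slip in
the ``only if'' part: the monodromy computation
\cite[Theorem 3.1.3]{PJ} itself gives smoothness in genus $2$ for all
$k\leq3$. We reprove that computation in full as Theorem \ref{mono}.

The problem is to decide which products of commuting Dehn twists act on
$G$ by inner automorphisms. In \cite{PJ} this is done separately for
$k=1,2,3$, using minimal counterexamples, extremal cut systems and maps
to surfaces of lower genus. It also needs the multiplication table, in
fourteen coordinates, of a free nilpotent group, and a description of its
subgroup generated by $n$th powers. We replace this by one observation
(Lemma \ref{key}). Cut the surface along the twisting circles. The
product of twists fixes the fundamental group of one piece and conjugates
that of another by an explicit element $\delta$. If it is inner on $G$,
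then $\delta$ is a product of two elements, each centralizing one of the
two pieces. This isolates the exponent of any given circle, with no
induction and in the same way for $k=1,2,3$. The group theory that
remains consists of the expansion of $(xy)^n$ and one group of $2\times2$
matrices.

The case $k=1$ is due to Brylinski \cite{Br}, Mostafa \cite{Mo} and van
Geemen and Oort \cite{GO}. Asada, Matsumoto and Oda \cite{AMO} computed
the monodromy for $n=0$. Looijenga \cite{Lo} obtained smooth covers from
a different family of groups, and Boggi \cite{Bo} generalized his
construction. Boggi and Pikaart \cite{BP} treat pointed curves.
Abramovich, Corti and Vistoli \cite{ACV} give a modular interpretation of
$\bGMg$, for which they quote the computation of \cite{PJ}. The link
between twists and centralizers of vertex groups is familiar for graphs
of groups \cite{BJ,Le}; our point is to use it in the finite group $G$.
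The reduction to local monodromy in Section 2, and the treatment of the
easy inclusion in Section 4, follow the plan of \cite{PJ}, but no result
of that paper is used.

Section 2 recalls the moduli problem and turns smoothness into a
condition on a lattice. Section 3 states what this lattice is and deduces
the theorem. Sections 4 and 5 prove the two inclusions. They use two
lemmas on nilpotent groups, which are proved in Section 6 independently
of the rest.

\subsection{Notations and conventions}\label{notation}

\begin{enumerate}
\item We fix integers $g\geq2$, $k\geq1$, $n\geq3$, and put
$n_l=n/\gcd(n,l)$. Then $n_6\mid n_2\mid n$, and
\[
\textstyle \gcd\big(n,\binom n2\big)=n_2,\qquad n_6\mid\binom n3,\qquad
\gcd\big(n_2,2\binom n3\big)=n_6 .
\]
\item For $k\leq3$ we put
\[
d=\begin{cases}
1&\text{if }k=1,\\
n_2&\text{if $k=2$, or if $k=3$ and $n\equiv2\pmod4$},\\
n&\text{if $k=3$ and $n\not\equiv2\pmod4$}.
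\end{cases}
\]
\item We write $[x,y]=x^{-1}y^{-1}xy$. The lower central series of a
group $Q$ is $Q=Q^{(1)}\supset Q^{(2)}\supset\cdots$, and $Q^{(j),n}$ is
generated by $Q^{(j)}$ and all $n$th powers.
\item $S$ is a closed oriented surface of genus $g$, $\Pi=\pi_1(S)$ and
$H=H_1(S,\Z)$. The homology class of a loop $u$ is $[u]$. Standard
generators of $\Pi$ are written $\alpha_i,\beta_i$; the relation is
$[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]=1$. For elementary surface
topology see \cite{FM}.
\item $G=\Pi/\Pi^{(k+1),n}$. This is a finite nilpotent group with
abelianization $H/nH$, and its order has the same prime divisors as $n$.
If $Q^{(k+1),n}=1$, every homomorphism $\Pi\to Q$ factors through $G$.
\end{enumerate}

\section{The moduli problem}

In this section we recall the standard facts that we need and prove a
criterion for smoothness.

\subsection{Level structures and their compactification}

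The stack $\cGMg$ is finite \'etale over $\cMg[1/n]$, and its fibre over
a curve $X$ is the set of conjugacy classes of surjections
$\pi_1(X)\to G$ \cite[Section 5]{DM}. Let $\bGMg$ be the normalization of
$\bcMg[1/n]$ in $\cGMg$. For the abelian level $n\geq3$, that is for
$k=1$, it is an algebraic space \cite[Proposition 3.5]{De}. For general
$k$ it is finite over the abelian one, hence again an algebraic space.
Being finite over the coarse moduli scheme of $\bcMg[1/n]$, it is a
scheme. So there is no difference here between the stack and its coarse
moduli space.

\subsection{Local monodromy}\label{local}

Let $C$ be a complex stable curve of genus $g$ with dual graph $\Gamma$.
Take its universal deformation over a small polydisc, let $U$ be the
locus of smooth fibres, and identify one of these with $S$. Each edge $e$
of $\Gamma$ gives a vanishing circle $c_e\subset S$. These circles are
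disjoint, essential and pairwise non-isotopic. The group $\pi_1(U)$ is
$F^0=\bigoplus_e\Z e$, and the monodromy of $m=\sum m_ee$ is
\[
D^m=\prod\nolimits_e D_e^{m_e},
\]
where $D_e$ is the Dehn twist about $c_e$ \cite[Chapter X, \S9]{ACG}. Put
\[
K=K(C)=\{m\in F^0: D^m\text{ induces an inner automorphism of }G\}.
\]
Any surjection $\Pi\to G$ is the canonical one followed by an
automorphism of $G$. Hence $K$ is the stabilizer of every point in the
fibre of $\cGMg$ over $S$. The map $D_e^n$ changes a loop by inserting
conjugates of $c_e^{\pm n}$, so
\begin{equation}\label{nF}
nF^0\subset K .
\end{equation}
We call $K$ {\em diagonal} if $K=\bigoplus_e\Z\nu_ee$ for some positive
integers $\nu_e$.

\subsection{A criterion for smoothness}

\begin{proposition}\label{criterion}
The scheme $\bGMg$ is smooth over $\Z[1/n]$ if and only if $K(C)$ is
diagonal for every complex stable curve $C$ of genus $g$.
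\end{proposition}

\begin{proof}
Let $o$ be a geometric point of $\bcMg[1/n]$ whose curve has $\ell$
nodes. By \cite[Sections 1 and 5]{DM} it has a connected \'etale
neighbourhood $V$ with \'etale coordinates $t_1,\dots,t_{3g-3}$ over
$\Z[1/n]$, such that the $i$th node persists along $t_i=0$ and the
boundary is $t_1\cdots t_\ell=0$. We may assume that $\mu_n$ is constant
on $V$. The cover $V'=V[t_1^{1/n},\dots,t_\ell^{1/n}]$ is smooth over
$\Z[1/n]$, has group $\mu_n^\ell$, and has a single point over $o$.

Let $Y\to V$ be the pull-back of $\bGMg$. The generic points of the
boundary have characteristic zero, and the ramification indices of $Y$
there divide $n$ by (\ref{nF}). By Abhyankar's lemma and purity of the
branch locus \cite[X.3, XIII.5]{SGA1}, the normalized pull-back of $Y$ to
$V'$ is finite \'etale over $V'$. It becomes a trivial cover after we
replace $V$ by a smaller \'etale neighbourhood of $o$. Thus $Y$ is a
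disjoint union of quotients $V'/A$ by subgroups $A\subset\mu_n^\ell$.

The locus $t_1=\dots=t_\ell=0$ in $V$ is non-empty and flat over $\Z$, so
it has a complex point $C$. Near this point $F^0$ acts on the fibres of
$V'$ through an isomorphism $F^0/nF^0\cong\mu_n^\ell$. By \ref{local},
each of the groups $A$ is therefore $K(C)/nF^0$.

If $K(C)$ is diagonal, then
$V'/A=V[t_1^{1/\nu_1},\dots,t_\ell^{1/\nu_\ell}]$, which is smooth over
$\Z[1/n]$. Conversely, suppose that $\bGMg$ is smooth, and take $o=C$.
Then $\C^{3g-3}/A$ is smooth at the origin. By the theorem of Shephard
and Todd \cite{ST}, $A$ is generated by elements fixing a hyperplane
pointwise. Each of these lies in a single factor $\mu_n$, so $K(C)$ is
diagonal.
\end{proof}

\section{Monodromy at the boundary}

In this section we describe $K$ and deduce the smoothness theorem.

\subsection{Statement of the results}

\begin{theorem}\label{smooth}
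For $k\leq3$, the scheme $\bGMg$ is smooth over $\Z[1/n]$ if and only if
$g=2$, or $k=2$ and $n$ is odd, or $k=3$ and $n\not\equiv2\pmod4$. For
$k\geq4$ it is smooth over $\Z[1/n]$ whenever $n$ is odd.
\end{theorem}

We use the terminology of \cite{PJ}. An edge $e$ is a {\em bridge} if
$c_e$ separates $S$, and a {\em genus one bridge} if moreover one of the
two sides has genus one. Two distinct edges $e,f$, neither a bridge, form
a {\em cut pair} if $c_e\cup c_f$ separates $S$. Define
$F^2_1\subset F^2\subset F^1\subset F^0$ as follows: $F^2_1$ is spanned
by the genus one bridges, $F^2$ by all bridges, and $F^1$ by the bridges
and the differences $e-f$ of cut pairs. The integer $d$ was defined in
\ref{notation}.

\begin{theorem}\label{mono}
For every complex stable curve of genus $g$,
\[
K=\begin{cases}
nF^0+dF^1+F^2&\text{if }k\leq2,\\
nF^0+dF^1+n_2F^2+n_6F^2_1&\text{if }k=3,\\
nF^0&\text{if $k\geq4$ and $\gcd(n,6)=1$.}
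\end{cases}
\]
\end{theorem}

The assertions for $k\geq4$ in both theorems are deduced in \ref{large}.
Until then we assume $k\leq3$, unless stated otherwise.

\subsection{From monodromy to smoothness}

Assume Theorem \ref{mono}. Theorem \ref{smooth} says that $\bGMg$ is
smooth if and only if $g=2$ or $d=n$. We apply Proposition
\ref{criterion}.

If $d=n$, or if there are no cut pairs, then $K$ is spanned by multiples
of edges and so is diagonal. Neither side of a cut pair is an annulus, so
both have positive genus. Hence there are no cut pairs when $g=2$.

Suppose that $g\geq3$ and $d<n$. Join smooth curves of genera $1$ and
$g-2$ at two points. The two edges $e,f$ form a cut pair, and $K$ is
spanned by $ne$, $nf$ and $d(e-f)$. It contains $de-df$ but not $de$, so
it is not diagonal. \qed

\section{Dehn twists and the easy inclusion}

In this section we prove ``$\supset$'' in Theorem \ref{mono}.

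From now on only $S$ and its circles matter. We let the twists be
supported in disjoint annuli around the circles. Removing the open annuli
leaves {\em pieces} $S_v$, one for each vertex $v$ of $\Gamma$, and $D^m$
is the identity on each of them. A piece of genus zero has at least three
boundary circles. We may always {\em erase} a circle with $m_e=0$, which
contracts $e$ in $\Gamma$. This does not change $D^m$, nor which of the
remaining edges are bridges, genus one bridges or cut pairs.

\subsection{The action on a path}\label{paths}

Let $p$ be a path from a piece $S_v$ to a piece $S_w$ which crosses the
annuli of $e_1,\dots,e_r$, in this order. Take its initial point as base
point. Let $\gamma_j\in\Pi$ be the loop that follows $p$ to the $j$th
crossing, turns right, goes once around $c_{e_j}$ and returns along $p$.
By the definition of a Dehn twist,
\begin{equation}\label{delta}
D^m(p)\simeq\delta\,p,\qquad
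\delta=\gamma_1^{m_{e_1}}\cdots\gamma_r^{m_{e_r}} .
\end{equation}
Let $\Pi_v$ and $\Pi_w$ be the images in $\Pi$ of $\pi_1(S_v)$ and of
$p\,\pi_1(S_w)\,p^{-1}$. (We keep both names when $v=w$.) Then
\begin{equation}\label{action}
D^m(\xi)=\xi\quad(\xi\in\Pi_v),\qquad
D^m(\xi)=\delta\xi\delta^{-1}\quad(\xi\in\Pi_w).
\end{equation}

\subsection{Bridges}\label{easybridge}

Let $m=se$ with $e$ a bridge. Erase the other circles and let $p$ cross
$c_e$ once. Then $\Pi_v$ and $\Pi_w$ generate $\Pi$, and
$\gamma_1\in\Pi^{(2)}$. By (\ref{action}), $se\in K$ as soon as
$\gamma_1^s$ centralizes $\Pi_w$ in $G$. This holds for all $s$ if
$k\leq2$. It holds for $s=n_2$ if $k=3$, by Lemma \ref{laws}.

If $e$ is a genus one bridge, let $S_w$ have genus one. Then $\Pi_w$ has
two generators whose commutator is $\gamma_1$. Hence, for any $k$,
\begin{equation}\label{genusone}
se\in K\quad\text{if $[x,y]^s$ commutes with $x$ for all $x,y\in G$}.
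\end{equation}
Indeed, exchanging $x$ and $y$ shows that it then also commutes with $y$.
For $k=3$ this applies to $s=n_6$, by Lemma \ref{laws}.

\subsection{Cut pairs}

For $x\in G$, the power $x^d$ is central and depends only on the class of
$x$ in $G/G^{(2)}$. This is clear if $k=1$ or $d=n$. If $k=2$, it holds
because $G^{(2)}$ is central and is killed by $n_2$ (Lemma \ref{laws}).
In the remaining case $n=2d$ with $d$ odd. Then $G$ is the product of a
group of exponent dividing $d$ and a group of exponent $2$. The second
factor is abelian, and $x\mapsto x^d$ is the projection onto it.

Let $m=d(e-f)$ for a cut pair $e,f$, and erase the other circles. Let $p$
cross $c_e$, and extend it to a loop $\tau$ returning through $c_f$. The
loops $\gamma_1,\gamma_2$ attached to $\tau$ are homologous. In $G$,
therefore, $\gamma_1^d$ is central and $\gamma_1^d\gamma_2^{-d}=1$. By
(\ref{delta}) and (\ref{action}), $D^m$ fixes the images of $\Pi_v$,
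$\Pi_w$ and $\tau$ in $G$ elementwise. These generate $G$, so $m\in K$.

Together with (\ref{nF}) and \ref{easybridge} this proves ``$\supset$'';
note that $n_2\mid d$ when $k=3$.

\section{End of the proof}

In this section we prove ``$\subset$'' in Theorem \ref{mono}, and then
treat $k\geq4$. Fix $m\in K$. We shall subtract from $m$ elements of the
right-hand side of Theorem \ref{mono} until nothing is left. By Section 4
we stay in $K$ while doing so.

\subsection{Centralizers}

\begin{lemma}\label{key}
Let $k$ be arbitrary, let $m\in K$, and let $p$ be a path as in
\ref{paths}. Then $\delta=uu'$, where $u$ centralizes $\Pi_v$ in $G$ and
$u'$ centralizes $\Pi_w$ in $G$.
\end{lemma}

\begin{proof}
Choose $u\in\Pi$ such that $D^m$ acts on $G$ as $\xi\mapsto u\xi u^{-1}$.
Put $u'=u^{-1}\delta$ and compare with (\ref{action}).
\end{proof}

\subsection{Separating circles}

\begin{proposition}\label{bridge}
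Let $k$ be arbitrary, let $m\in K$, and let $e$ be a bridge. Let $x,y,z$
be elements of a group $Q$ with $Q^{(k+1),n}=1$. If $e$ is a genus one
bridge, assume that $z=x$. Then $[x,y]^{m_e}$ commutes with $z$.
\end{proposition}

\begin{proof}
The bridges form a forest in $\Gamma$. Extend $e$ to a maximal path
$e_1,\dots,e_r$ in this forest, with end vertices $v,w$. Only one bridge
ends at $v$, so $S_v$ has positive genus or has a boundary circle which
does not separate $S$. In both cases the interior of $S_v$ contains a
simple closed curve $a$ which does not separate $S$. Choose
$b\subset S_w$ likewise. Let $p$ be an embedded arc from $a$ to $b$ which
meets them only at its ends, crosses $c_{e_1},\dots,c_{e_r}$ once each,
and meets no other circle.

There are standard generators of $\Pi$ and integers
$0<h_1<\dots<h_r<g$ with
\[
\alpha_1\in\Pi_v,\qquad\beta_g\in\Pi_w,\qquad
\gamma_j=[\alpha_1,\beta_1]\cdots[\alpha_{h_j},\beta_{h_j}].
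\]
Indeed, the $r$ circles cut $S$ into a chain of surfaces $P_0,\dots,P_r$.
None is a disc or an annulus, so all have positive genus. After we slit
the intermediate ones along $p$, each has a single boundary loop; these
loops are $\gamma_1$, the $\gamma_j^{-1}\gamma_{j+1}$, and
$\gamma_r^{-1}$. Write each boundary loop as the product of the
commutators of standard generators of its surface. Since $a\cup p$ does
not separate $P_0$, the classification of surfaces lets us take
$a^{\pm1}$ as the first generator of $P_0$. Similarly we take
$pb^{\pm1}p^{-1}$ as the last generator of $P_r$.

Let $e=e_i$ and $h=h_i$. Define $\phi:\Pi\to Q$ by
\[
\alpha_h,\beta_{h+1}\mapsto x,\qquad
\beta_h,\alpha_{h+1}\mapsto y,\qquad
\alpha_1,\beta_g\mapsto z,
\]
sending the other generators to $1$. A generator is listed twice only if
$h=1$ or $h=g-1$, and then $z=x$, so there is no conflict. The relation
maps to $[x,y][y,x]=1$. We have $\phi(\gamma_i)=[x,y]$ and
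$\phi(\gamma_j)=1$ for $j\neq i$, so $\phi(\delta)=[x,y]^{m_e}$. Now $z$
lies in both $\phi(\Pi_v)$ and $\phi(\Pi_w)$. By Lemma \ref{key} it
commutes with $\phi(u)$ and $\phi(u')$, hence with $\phi(\delta)$.
\end{proof}

For $k=3$, apply this to the group of Lemma \ref{test}. We get
$n_6\mid m_e$ for genus one bridges and $n_2\mid m_e$ for the other
bridges. For $k\leq2$ no condition on bridges is needed. So we may
subtract $m_ee$ from $m$ for every bridge $e$ and erase these circles.
{\em From now on $\Gamma$ has no bridges.}

\subsection{Non-separating circles}

\begin{lemma}\label{centralizer}
If $u\in\Pi$ centralizes in $G$ the fundamental group of a piece $S_v$
(joined to the base point by any path), then $[u]\in dH$.
\end{lemma}

\begin{proof}
Let $a\subset S_v$ be a simple closed curve which does not separate $S$.
We claim that $[u]\in\Z[a]+dH$. Choose standard generators such that
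$\alpha_1$ lies in the given group of $S_v$ and represents $a^{\pm1}$.
Take $Q,x,y,\lambda$ from Lemma \ref{test}. If a homomorphism
$\phi:\Pi\to Q$ sends $\alpha_1$ to $y$, then $\phi(u)$ commutes with
$y$, and so $\lambda\phi(u)=1$. Recall that $\lambda(y)=1$ and that
$\lambda(x)$ has order $d$. We make two choices of $\phi$, sending
unlisted generators to $1$.
\begin{itemize}
\item Send $\alpha_1$ to $y$, and any one generator other than
$\alpha_1,\beta_1$ to $x$. This shows that $d$ divides the coefficient of
that generator in $[u]$.
\item Send $\alpha_1,\beta_2$ to $y$ and $\beta_1,\alpha_2$ to $x$. This
shows that $d$ divides the sum of the coefficients of $\beta_1$ and
$\alpha_2$.
\end{itemize}
The claim follows.

It now suffices to find two such curves in $S_v$ whose classes are part
of a basis of $H$. If $S_v$ has positive genus, take two curves meeting
once. Otherwise $v$ has valency at least three. Take an edge $e$ at $v$.
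It is not a bridge, so it lies on a circuit. This circuit uses only two
half-edges at $v$, so it misses some edge $f$ at $v$. Now
$\Gamma\setminus f$ is connected and $e$ lies on a circuit in it. Thus
$c_e\cup c_f$ does not separate $S$, and we can take the corresponding
boundary circles of $S_v$.
\end{proof}

Let $e$ be any edge, and apply Lemma \ref{key} to a path that crosses
$c_e$ once and meets no other circle. By Lemma \ref{centralizer},
\[
\pm m_e[c_e]=[\delta]=[u]+[u']\in dH .
\]
The class $[c_e]$ is primitive, so $d\mid m_e$.

\subsection{The action on homology}

If $e,f$ is a cut pair, subtract $m_e(e-f)\in dF^1$ from $m$ and erase
$c_e$. All coefficients remain divisible by $d$, so we can repeat this
until no cut pair is left. Then $\Gamma$ stays connected when at most two
edges are removed. It remains to show that $m\in nF^0$. This is the
classical abelian case; for the graph theory compare \cite{CV}.

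Let $e$ be an edge. By Menger's theorem its ends are joined by two
edge-disjoint paths in $\Gamma\setminus e$ (both empty if $e$ is a loop).
So there are two circuits whose only common edge is $e$. Lift them to
closed curves $\xi,\eta$ on $S$ which cross once each circle of their
circuit, and no other. As $D^m$ acts trivially on $H/nH$, formula
(\ref{delta}) gives, for the intersection pairing,
\[
0\equiv\langle D^m\xi-\xi,\eta\rangle
=\pm\sum\nolimits_f m_f\langle\xi,c_f\rangle\langle c_f,\eta\rangle
=\pm m_e\pmod n .
\]
This proves Theorem \ref{mono}, and hence Theorem \ref{smooth}, for
$k\leq3$. \qed

\subsection{The case $k\geq4$}\label{large}

Let $k\geq4$, let $n$ be odd, and let $\Gamma$ be arbitrary again. The
group $K$ is contained in the corresponding group for $k=3$, so
\[
nF^0\subset K\subset nF^0+n_6F^2_1 .
\]
If $\gcd(n,6)=1$ this gives $K=nF^0$, which completes Theorem \ref{mono}.

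For any odd $n$, let $m\in K$. If $e$ is not a genus one bridge, then
$n\mid m_e$, so $m_ee\in K$. If it is one, then $m_ee\in K$ by
Proposition \ref{bridge} with $Q=G$, together with (\ref{genusone}). Thus
$K$ is diagonal, and Proposition \ref{criterion} completes Theorem
\ref{smooth}. \qed

\section{Computations in groups of class three}

In this section we prove the two lemmas used above.

\subsection{Two identities}

\begin{lemma}\label{laws}
Let $Q$ be a group with $Q^{(4),n}=1$. Then $Q^{(2)}$ has exponent
dividing $n_2$, and $[x,y]^{n_6}$ commutes with $x$ for all $x,y\in Q$.
\end{lemma}

\begin{proof}
The group $Q^{(2)}$ is abelian, and triple commutators are central and
multiplicative in each variable. Put $c=[y,x]$, $A=[c,x]$ and $B=[c,y]$.
Induction on $j$ gives $y^jx=xy^jc^jB^{\binom j2}$, and then P.~Hall's
collection formula
\[
(xy)^j=x^jy^j\,c^{\binom j2}A^{\binom j3}B^{\binom j2+2\binom j3}.
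\]
Take $j=n$. For $y\in Q^{(2)}$ we have $A=B=1$, so $\binom n2$ kills
$Q^{(3)}$, and hence so does $n_2$. For arbitrary $x,y$ the formula now
reads
\begin{equation}\label{hall}
c^{\binom n2}A^{\binom n3}B^{2\binom n3}=1 .
\end{equation}
Replacing $x$ by $x^{-1}$ preserves $A$, inverts $B$, and inverts $c$
modulo $Q^{(3)}$. Multiplying the two relations gives
$A^{2\binom n3}=1$. As $A^{n_2}=1$, we get $A^{n_6}=1$, which is the
second assertion. By symmetry $B^{n_6}=1$. Then (\ref{hall}) gives
$c^{\binom n2}=1$, so $c^{n_2}=1$.
\end{proof}

\subsection{A group of matrices}

The following group is a truncated variant of the matrix representation
of Magnus \cite{Ma}.

\begin{lemma}\label{test}
Let $k\leq3$. There are a group $Q$ with $Q^{(k+1),n}=1$, elements
$x,y,z\in Q$, and a homomorphism $\lambda$ from $Q$ to another group,
such that:
\begin{enumerate}
\item $\lambda(x)$ has order $d$, and $\lambda$ is trivial on the
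centralizer of $y$;
\item if $k=3$, then $[x,y]^s$ commutes with $x$ only if $n_6\mid s$, and
with $z$ only if $n_2\mid s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the graded ring
\[
\Z/n\ \oplus\ \big((\Z/n_2)X\oplus(\Z/n_2)Z\big)\ \oplus\
\big((\Z/n_6)X^2\oplus(\Z/n_2)XZ\big),
\]
in which $Z^2=0$, $ZX=-XZ$, and all products of three letters vanish. It
is well defined because $n_6\mid n_2\mid n$. Let $R$ be its quotient by
the terms of degree at least $k$, and let $J\subset R$ be the ideal
generated by $X$ and $Z$. Let $Q$ be the group of matrices
\[
(t,r)=\begin{pmatrix}t&r\\0&1\end{pmatrix},\qquad t\in1+J,\quad r\in R,
\]
and put $\lambda(t,r)=t$.

We have $Q=1+N$, where
$N=\left(\begin{smallmatrix}J&R\\0&0\end{smallmatrix}\right)$. Since
$J^k=0$ we have $N^{k+1}=0$, so $Q^{(k+1)}=1$. Let $t=1+T$ with $T\in J$.
Then $T^2$ is a multiple of $X^2$, so
\[
\textstyle 1+t+\dots+t^{n-1}=n+\binom n2T+\binom n3T^2=0 .
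\]
Hence $t^n=1$ and $(t,r)^n=1$. Thus $Q^{(k+1),n}=1$.

Put $x=(1+X,0)$, $y=(1,1)$ and $z=(1+Z,0)$. An element $(t,r)$ commutes
with $(1,r')$ if and only if $(t-1)r'=0$. In particular $\lambda$ is
trivial on the centralizer of $y$. Moreover $[x,y]^s=(1,s(X-X^2))$. This
commutes with $x$ only if $sX^2=0$, and with $z$ only if $sZX=0$, which
proves 2.

Finally, $\lambda(x)^s=1+sX+\binom s2X^2$. So the order of $\lambda(x)$
is $1$ for $k=1$ and $n_2$ for $k=2$. For $k=3$ it is a multiple of $n_2$
dividing $n$, hence equal to $n$ if $n$ is odd. If $n=2s$, then $n_6$
divides $s$ and contains the same power of $2$. It therefore divides
$\binom s2$ exactly when $s$ is odd. In all cases the order is $d$.
\end{proof}

\end{document}
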